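# Parton-Based Gribov-Regge Theory with All Enhanced Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract**

> Event generators for nuclear collisions need a probability law for Pomeron configurations which respects energy conservation. The weights of parton-based Gribov-Regge theory conserve energy, but they become negative at high energies. NEXUS and EPOS4 modify them by hand and sample them with Markov chains.
>
> We construct the theory with Pomeron splitting and fusion summed to all orders, including arbitrary loops, while keeping the energy-sharing nucleon vertex and the AGK cutting rules. An exact identity for the cuts of any enhanced diagram shows that the weights are probabilities, for all energies, impact parameters and nuclei. Inclusive densities factorize exactly, and configurations are generated without a Markov chain.

Measurements at RHIC and LHC are presented in classes of event activity. Their interpretation therefore needs the probability of each multiple scattering configuration. Werner, Drescher, Ostapchenko and Pierog [1,2] obtained weights $\Omega(K)$ for configurations $K$ of cut Pomerons from diagrams in which all Pomerons, cut or uncut, share the momenta of the nucleons. These weights add up to one, but they are not all positive [2]. In EPOS4 the weight for no inelastic interaction reaches about $-0.4$ in central $pp$ collisions. It is repaired by changing the coefficients of the series. This destroys factorization, which is then recovered at large $p_t$ by adjusting saturation scales [3].

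Both [2] and [3] expect Pomeron interactions to be the true remedy, but [3] remarks that including them to all orders together with energy sharing "seems impossible". Without energy sharing, Ostapchenko [4,5] has summed a large class of enhanced diagrams, namely nets with two-point loop insertions, and grouped their cuts into positive classes.

We present a **parton-based Gribov-Regge theory with all enhanced diagrams**, in two versions:

- The *continuum version* contains the NEXUS diagrams unchanged, with soft, semi-hard and hard contributions. It adds vertices of the form used in [4,5]. Momentum is shared at the nucleon vertices.
- The *cell version* discretizes the Pomeron and shares momentum at every vertex.

As in [1–5], we assume imaginary Pomeron amplitudes and the AGK rules [6]. Positivity and normalization are then proved.

Several ingredients are older. The relation of Reggeon field theory to stochastic processes and directed percolation is classical [7], and has been used for all-loop amplitudes [8]. Cardy [9] interpreted the cut theory as a two-colour percolation problem. Probabilistic parton rescattering appears in [10], and DIPSY builds final states from the interacting branches of two cascades [11]. To our knowledge, the cutting identity (1), the positivity statements for arbitrary loops, and their combination with energy sharing are new.

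We begin with **diagrams and their cuts**. A *diagram* $\Gamma$ is a finite directed graph without directed cycles. Its lines are Pomerons, directed downwards, and parallel lines are allowed. It has three kinds of nodes:

- *sources*, the projectile constituents, which have only lower lines;
- *sinks*, the target constituents, which have only upper lines;
- *vertices*, which have at least one upper and one lower line.

For $E$ lines and $V$ vertices we put $d(\Gamma)=E-V$. The diagram enters the elastic $S$-matrix with the sign $(-1)^{d(\Gamma)}$. A *path* always runs from a source to a sink. The *core* of a set of lines is the union of the paths contained in it. It is a diagram, possibly the empty one.

A *cut* labels each line L (left of the cut plane), R (right of it) or C (cut). A vertex is L if all its lines are L, and likewise for R. It is C if each of its two sides, upper and lower, contains a C line or both an L and an R line. No other vertices are allowed. The factors are

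| | L | R | C |
|---|---|---|---|
| line | $-1$ | $-1$ | $2$ |
| vertex | $-1$ | $-1$ | $1/2$ |

These are the AGK rules with vertices unchanged by cutting, as in [4,5]. For the triple-Pomeron diagram they give the familiar weights $2$, $-8$, $4$.

The core of the C lines is the network which produces particles without a gap from projectile to target. The sum of all cuts with a given core turns out to depend only on the numbers of lines and vertices.

**Lemma.** *Let $K\subseteq\Gamma$ be diagrams. The factors of all cuts of $\Gamma$ whose C lines have core $K$ add up to*

$$2^{d(\Gamma)}\,(-1)^{d(\Gamma)-d(K)}. \tag{1}$$

*Moreover, for every finite acyclic set of lines $\omega$,*

$$\mathbf 1\{\operatorname{core}\omega=K\}=\sum_{\Gamma:\;K\subseteq\Gamma\subseteq\omega}(-1)^{d(\Gamma)-d(K)} . \tag{2}$$

For $K=\emptyset$, eq. (2) is the formula of Satyanarayana and Prabhakar for network reliability [12]. One induction gives both statements.

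*Proof.* Take first $K=\emptyset$. Declare each line leaving a source either *free* or *restricted*, and sum over the cuts in which no path of C lines begins with a restricted line. We claim that the sum is $(-2)^{d(\Gamma)}$ if no line is free, and zero otherwise.

For $V=0$, a free line gives $-1-1+2=0$ and a restricted line gives $-2$, as claimed.

For $V>0$, choose a vertex $v$ whose $k$ upper lines all come from sources, and let $j$ of them be free. Fix the labels of all other lines. Put $\eta=1$ if a chain of C lines leads from $v$ to a sink, and $\eta=0$ otherwise. We sum over the labels of the $k$ lines, including the factor of $v$.

- If the lower lines of $v$ are all L or all R, the upper lines must carry the same label. The result is $-(-1)^k$.
- Otherwise $v$ is C, and the upper labelings "all L" and "all R" are excluded. For $\eta=0$ the result is $\frac12[0-2(-1)^k]$.
- For $\eta=1$ the restricted lines cannot be C. The result is $\frac12[\delta_{j0}(-2)^k-2(-1)^k]$.

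In all three cases the result equals

$$c+\delta_{j0}\,(-2)^{k-1}(1-\eta),\qquad c=-(-1)^k-\delta_{j0}(-2)^{k-1}.$$

Now delete the $k$ lines and regard $v$ as a source. This lowers $d$ by $k-1$. In the term $c$ the lower lines of $v$ are free, so this term vanishes by induction. The factor $1-\eta$ makes them restricted, and the induction hypothesis gives the claim.

Repeat the argument with the two labels "present" (factor $1$) and "absent" (factor $-1$), without vertex factors or vertex conditions. The sum over the $k$ lines is now $\delta_{j0}(-1)^k\eta$, which equals a constant plus $\delta_{j0}(-1)^{k-1}(1-\eta)$. This proves the case $K=\emptyset$ of

$$\sum_{\omega'\subseteq\Gamma}(-1)^{E-|\omega'|}\,\mathbf 1\{\operatorname{core}\omega'=K\}=(-1)^{d(\Gamma)-d(K)}. \tag{3}$$

For general $K$, delete the lines of $K$ and split each vertex of $K$ into a source and a sink. These carry its remaining lower and upper lines, respectively. After dropping isolated nodes one has a diagram $\Gamma'$ with $d(\Gamma')=d(\Gamma)-d(K)$.

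A set $\omega'\supseteq K$ has core $K$ exactly when $\omega'\setminus K$ contains no path of $\Gamma'$. Indeed, such a path can be completed along $K$ to a path of $\Gamma$. Conversely, a path of $\Gamma$ which is not contained in $K$ contains a path of $\Gamma'$. This proves (3). In a cut, the vertices of $K$ are C whatever the other labels are. The sum of the cuts is therefore $2^{d(K)}(-2)^{d(\Gamma')}$, which is (1).

Finally, consider the left side of (3) for an arbitrary set of lines in place of $\Gamma$. It vanishes if the set does not contain $K$. It also vanishes if some line lies on no path, since the terms with and without this line cancel. Möbius inversion then gives (2). ∎

We next need the **structure of the nucleon**. The NEXUS vertex contains the remnant factor $(1-\sum x_i)^{\alpha_{\rm remn}}$. Put $\theta=1+\alpha_{\rm remn}>0$. Draw independent numbers $u_k\in(0,1)$ with density $\theta(1-u)^{\theta-1}$, and set

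$$x_k=u_k\prod_{j<k}(1-u_j). \tag{4}$$

These fractions add up to one, and as an unordered set they have the Poisson-Dirichlet law. By Watterson's formula [13], the mean density of ordered $n$-tuples of distinct members of this set is

$$\rho_n(x_1,\dots,x_n)=\frac{\theta^n}{x_1\cdots x_n}\Big(1-\sum_i x_i\Big)^{\alpha_{\rm remn}},\qquad \sum_i x_i<1 . \tag{5}$$

This is the NEXUS vertex, up to one-body factors which can be moved into the elementary amplitude. We therefore take (4) as the constituents of a nucleon, independently for each nucleon. Constituents may carry independent further labels, such as a transverse position. Their rapidities are $y=\pm\ln(x^\pm\sqrt s/\mu)$ for projectile and target, with $\mu$ a hadronic mass scale.

The **elementary interactions** are specified by two objects.

The first is a measure $\nu$ on the positions of the vertices, in rapidity and in the transverse plane. It may have atoms of weight at most one. The vertices of a diagram occupy distinct points.

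The second is a finite amplitude $\chi(u,v)\ge0$ for a line from node $u$ to node $v$. Between vertices it vanishes unless $y_u>y_v$. Each pair of nodes forms a *link* of one of two kinds. An *eikonal* link carries any number $n$ of lines, with weight $\chi^n/n!$. A *simple* link carries at most one line, with weight $\chi\le\frac12$.

The weight $W(\Gamma)$ is the product of the link weights, of $d\nu$ for each vertex, and of (5) for each nucleon. Sets of nodes are counted without order.

Let $\chi_P$ be the sum over all paths between two constituents, with the vertices integrated and the further labels averaged. The elementary cut diagram of [1–3] is

$$G(x^+,x^-,s,b)=\frac{2\theta^2}{x^+x^-}\,\chi_P . \tag{6}$$

We assume that the one-Pomeron term, the sum of $W$ over all single paths, is finite.

In the **continuum version** we start from any $G=G_{\rm soft}+G_{\rm rest}$ with $G_{\rm rest}\ge0$ and a Regge term

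$$G_{\rm soft}=\frac{2\theta^2g(x^+)g(x^-)}{x^+x^-}\,e^{\Delta Y}H(2r_0^2+\alpha'Y,b),\qquad H(\lambda,b)=\frac{e^{-b^2/4\lambda}}{4\pi\lambda},$$

present for $Y=\ln(x^+x^-s/\mu^2)>0$. Take $d\nu=\kappa\,dy\,d^2r$ and eikonal links

$$\chi(u,v)=g_ug_v\,e^{(\Delta-\kappa\gamma^2)y}\,H(\lambda_u+\lambda_v+\alpha'y,\;r_u-r_v),\qquad y=y_u-y_v>0 .$$

A vertex has $g_u=\gamma$ and $\lambda_u=0$. A constituent sits at the centre of its nucleon and has $g_u=g(x)$ and $\lambda_u=r_0^2$. To the direct links between constituents we add $x^+x^-G_{\rm rest}/2\theta^2$.

Convolving the Gaussians, a chain of $k$ vertices gives the factor $(\kappa\gamma^2Y)^k/k!$. Hence (6) reproduces the prescribed $G$, and the diagrams made of paths without common nodes are exactly those of NEXUS.

The remaining diagrams are the enhanced ones. They contain the $m\to n$ couplings $\kappa\gamma^{m+n}$ of [14], or several Pomerons fusing at one constituent. The parameters $\kappa,\gamma\ge0$ are arbitrary.

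We turn to **nucleus-nucleus scattering**, for general $\nu$ and $\chi$. At fixed impact parameter and nucleon positions, the elastic $S$-matrix is

$$S=\sum_\Gamma(-1)^{d(\Gamma)}W(\Gamma), \tag{7}$$

where the empty diagram contributes 1. As in [1], we collect the interference terms into classes. A class $K$ is now a core of cut Pomerons, together with its momentum fractions and vertex positions. Its weight is defined by

$$\sum_K\Omega(K)f(K)=\sum_\Gamma W(\Gamma)\sum_{\text{cuts of }\Gamma}(\text{AGK factor})\;f(\text{core of the C lines}) \tag{8}$$

for bounded measurable $f$. Uncut Pomerons, and cut branches which end at a rapidity gap, are summed within each class. For the NEXUS diagrams alone, (8) is the $\Omega$ of [1].

The series (7) and (8) are defined as follows. We first require $x>x_0>0$ and confine the vertices to a region of finite measure. We sum over lines and cuts at fixed nodes, and then over the nodes. The two regulators are removed at the end.

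For $1\le t\le2$, define a random network $\mathcal N_t$:

1. Draw the constituents of each nucleon from (4).
2. Place vertices independently with mean measure $\nu/t$. They are Poisson distributed on the continuous part of $\nu$, and an atom of weight $q$ is occupied with probability $q/t$.
3. Give each eikonal link a Poisson number of lines with mean $t\chi$. Give each simple link one line with probability $t\chi$.

**Theorem 1.** *For all $s$, $b$, $A$ and $B$, the series converge, the regulators can be removed, and*

$$\Omega(K)=\operatorname{Prob}\{\operatorname{core}\mathcal N_2=K\},\qquad S=\operatorname{Prob}\{\mathcal N_1\text{ contains no path}\}. \tag{9}$$

*In particular $\Omega\ge0$, $\sum_K\Omega(K)=1$ and $0\le S\le1$.*

*Proof.* Put $\tilde f(\Gamma)=\sum_{K\subseteq\Gamma}(-1)^{d(\Gamma)-d(K)}f(K)$. By (1), the right side of (8) is $\sum_\Gamma2^{d(\Gamma)}W(\Gamma)\tilde f(\Gamma)$.

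A Poisson variable $n$ of mean $t\chi$ has $\langle\binom nk\rangle=(t\chi)^k/k!$. Together with (5), this shows that $t^{E-V}W(\Gamma)$ is the mean density of subdiagrams $\Gamma$ in $\mathcal N_t$. By (2), the series is therefore

$$\Big\langle\sum_{\Gamma\subseteq\mathcal N_2}\tilde f(\Gamma)\Big\rangle=\big\langle f(\operatorname{core}\mathcal N_2)\big\rangle ,$$

provided that sum and average may be exchanged.

To check this, let $|f|\le1$ and fix a finite set $N$ of nodes. Let $\varphi(N)$ be the average of $f(\text{core})$ over the lines drawn on $N$. Let $\psi(N)$ be the sum of $\tilde f(\Gamma)$, weighted with the link weights at $2\chi$, over the diagrams whose node set is exactly $N$. This sum converges absolutely, since $|\tilde f|\le2^E$.

By (2), $\varphi(N)=\sum_{N'\subseteq N}\psi(N')$. Since $|\varphi|\le1$, Möbius inversion gives $|\psi(N)|\le2^{|N|}$. The series over the nodes is thus dominated by the mean of $3^{\text{number of nodes}}$. This mean is finite: a nucleon has at most $1/x_0$ constituents, and the vertices contribute at most $\exp(2\int d\nu)$. The same argument with $t=1$ and $f=\mathbf 1\{K=\emptyset\}$ gives $S$.

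Without regulators, the mean number of paths in $\mathcal N_t$ is $t$ times the one-Pomeron term. The core is therefore finite with probability one. It agrees with the regulated core as soon as the regulators admit all its nodes. Hence the regulated laws converge to (9) in total variation. ∎

This explains the negative weights of [1,2]. Keeping only disjoint paths truncates the inclusion-exclusion series (2), and a truncated series need not be positive.

The cross sections must also fit together. With $S$ and $\Omega$ averaged over the nucleon positions, the total, elastic and non-diffractive cross sections are

$$\sigma_{\rm tot}=2\!\int\! d^2b\,(1-S),\qquad \sigma_{\rm el}=\!\int\! d^2b\,(1-S)^2,\qquad \sigma_{\rm ND}=\!\int\! d^2b\,\big(1-\Omega(\emptyset)\big).$$

**Theorem 2.** *One always has $\Omega(\emptyset)\ge2S-1$, so that $\sigma_{\rm ND}\le\sigma_{\rm tot}$. If the links leaving the sources are eikonal, then $\Omega(\emptyset)\ge S^2$. The diffractive cross section $\sigma_{\rm tot}-\sigma_{\rm el}-\sigma_{\rm ND}$ is then non-negative at each impact parameter.*

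*Proof.* Both inequalities survive limits and averages, so we keep the regulators and fix the nucleons. Let $Q(t)$ be the probability that $\mathcal N_t$ has no path. Then $Q(1)=S$ and $Q(2)=\Omega(\emptyset)$.

In a network with a path, call a line or vertex *pivotal* if its removal destroys all paths. We use Russo's formula and its Poisson version [15]. They state that the derivative of $1-Q$ with respect to the logarithm of the density of lines, or of vertices, is the mean number of pivotal ones present. Thus

$$-tQ'(t)=\langle n_{\rm lines}-n_{\rm vertices}\rangle .$$

The pivotal vertices divide any path into $n_{\rm vertices}+1$ pieces. Each end of a pivotal line is a pivotal vertex or a constituent, so such a line is a whole piece. Hence $n_{\rm lines}-n_{\rm vertices}\le1$. Equality requires every line of the path to be pivotal, so that the path is unique. With $P_1$ the probability of exactly one path, we obtain

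$$-tQ'\le P_1 .$$

Since $P_1\le1-Q$, the ratio $(1-Q)/t$ does not increase. This is the first claim.

For the second claim, fix everything except the lines leaving the sources. The number of these lines which begin a path is a Poisson variable, with some mean $\Lambda$. Therefore $Q=\langle e^{-\Lambda}\rangle$. By concavity of $-z\ln z$,

$$P_1\le\langle\Lambda e^{-\Lambda}\rangle\le-Q\ln Q .$$

So $-(\ln Q)/t$ does not increase, and $Q(2)\ge Q(1)^2$. ∎

In the continuum version one can also resolve the rapidity gaps. Let $\hat K$ consist of *all* C lines and C vertices, with any pattern of gaps, loops and zigzags.

**Theorem 3.** *Let all links be eikonal and let $\nu$ have no atoms. For any values of the regulators, the AGK weights of the classes $\hat K$ form a probability distribution. For given constituents they are*

$$\prod_{\text{C vertices}}\frac{d\nu}{2}\;\prod_{\text{links}}\frac{(2\chi)^{n_C}}{n_C!}\;\mathcal A(\hat K)^2 , \tag{10}$$

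*where $n_C$ is the number of C lines of a link and $\mathcal A$ is real.*

*Proof.* By (5), we may fix all constituents and average over (4) at the end. The labelings of a link turn $1/n!$ into $1/(n_L!\,n_R!\,n_C!)$, and the same happens for the vertices. As $\nu$ has no atoms, the L and R vertices are integrated independently.

The conditions on the L lines are as follows. Each side of an L vertex needs an L line, and so does each side of a C vertex which has no C line. The conditions on the R lines are identical and separate. The sum over the uncut part is therefore a product of two equal real factors, which is (10).

It remains to justify the rearrangement. Let there be $V_C$, $V_L$ and $V_R$ vertices of the three kinds. Let $X=\sum\chi(u,v)$, where $u$ runs over the sources and the vertices with a lower C line, and $v$ over the sinks and the vertices with an upper C line.

Impose the conditions on the L lines by inclusion-exclusion. This gives at most $4^{V_C+V_L}$ terms $\pm\exp(-\sum\chi)$. Every exponent includes the links counted in $X$, because no condition involves them. The sum over L lines is thus bounded in modulus by $4^{V_C+V_L}e^{-X}$, and likewise for R.

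There are at most $4^{V_C}$ choices of the sides which carry C lines. For each choice the sum over C lines is at most $e^{2X}$. The resulting bound $64^{V_C}4^{V_L+V_R}$ is summable against $(\int d\nu)^{V_C+V_L+V_R}/(V_C!\,V_L!\,V_R!)$. The total weight is one by Theorem 1. ∎

**Factorization** follows from (9) without any adjustment. A line between two vertices $u$ and $v$ belongs to the core exactly when $u$ is reached from a source and $v$ leads to a sink. The first event involves only the projectile and the vertices above $u$. The second involves only the target and the vertices below $v$. The two events are independent, so the mean number of such lines is

$$dn=\tfrac12\,F_A(u)\,\chi(u,v)\,F_B(v)\,d\nu(u)\,d\nu(v). \tag{11}$$

Here $F_A(u)$ is the probability that a vertex placed at $u$ is reached from nucleus $A$ in $\mathcal N_2$. It does not depend on the collision partner. The union bound gives $F_A\le\sum_iF_i$, where $F_i$ refers to nucleon $i$ alone, so the nuclear effect is shadowing.

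In the continuum version, each connected part of $K$ carries the momenta of its constituents, and the remnants keep the rest. Inside the network, momenta are treated by rapidity ordering, as in [4,5]. The **cell version** removes this approximation.

Take layers in rapidity with spacing $\xi$, and square transverse cells of side $a$. Each cell of each layer holds $m$ atoms of $\nu$ of weight one, and we require

$$e^\xi>5m+1 . \tag{12}$$

Each atom is linked to $5m$ atoms of the next lower layer. The amplitude is $(1-\epsilon)e^{\Delta\xi}/m$ for those in the same cell, and $\epsilon\,e^{\Delta\xi}/4m$ for those in the four neighbouring cells.

A constituent has a random transverse position around its nucleon, and a uniform index between 1 and $m$. It has a single link, its *leg*. The leg goes to the atom with this index in its cell, in the layer at distance $\ell\in[\xi,2\xi)$ towards the other nucleus. Its amplitude is $g_0x^\beta e^{\Delta\ell}$, with $\beta\ge0$.

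For $Y\ge4\xi$, a path makes $k=(Y-\ell-\ell')/\xi\ge1$ steps between layers. Summing over the indices gives $\chi_P=g_0^2(x^+x^-)^\beta e^{\Delta Y}\Pi_k/m$, where $\Pi_k$ is the $k$-step probability of the random walk over cells. Therefore

$$\int d^2b\;G=\frac{2\theta^2g_0^2a^2}{m}\,(x^+x^-)^{\beta-1}\Big(\frac{x^+x^-s}{\mu^2}\Big)^{\Delta},\qquad \alpha'=\frac{\epsilon a^2}{4\xi}. \tag{13}$$

This is the power form used in [2,3]. A sum of such powers is obtained from several independent sets of cells, with the choice of set as one more label of the constituents. Averaging over the position and orientation of the cells restores invariance under longitudinal boosts and transverse motions.

With eikonal links, $m=1$ suffices. One may also take *all* links simple, so that each constituent emits at most one Pomeron, as in NEXUS. This is possible for every $0<\Delta<1$, every $\alpha'>0$ and every normalization of (13). First put $m=\lceil2e^{\Delta\xi}\rceil$ and take $\xi$ large enough for (12). Then take $a$ large enough that $\epsilon\le1$ and $g_0e^{2\Delta\xi}\le\frac12$.

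A vertex at rapidity $y$ divides the plus momentum $\mu e^{y}$ among its lower lines, and draws the same amount from its upper lines. The minus momentum $\mu e^{-y}$ flows the other way. On each side, the lines to one neighbouring vertex form a group, and all legs together form one more group. The groups receive equal shares, and so do the lines within a group. A constituent divides its momentum equally among its lines.

A line from $u$ to $v$, with share $z$ at $u$ and $z'$ at $v$, then retains

$$P^+=\mu\,(ze^{y_u}-z'e^{y_v}),\qquad P^-=\mu\,(z'e^{-y_v}-ze^{-y_u}). \tag{14}$$

The subtracted term is absent in $P^+$ if $v$ is a sink, and in $P^-$ if $u$ is a source.

These momenta are positive. Between two vertices, $z/z'$ lies between $1/(5m+1)$ and $5m+1$, so (12) gives $P^\pm>0$. On a leg, the share at the constituent is at least the share at the vertex, with the same conclusion. In the sum over lines the vertex terms cancel. Thus, in every diagram and in every class $K$,

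$$\sum_{\rm lines}P^\pm=\sqrt s\sum_{\rm constituents}x^\pm .$$

The line has the subenergy $\hat s=\mu^2zz'e^{y_u-y_v}$. Its Regge factor equals $(\hat s/\mu^2)^\Delta$ times $z^{-\Delta}z'^{-\Delta}$, and the last two factors belong to the vertex functions at its ends. Every Pomeron, cut or uncut, is therefore evaluated at its shared energy.

Eq. (9) is also a **Monte Carlo procedure**: one draws $\mathcal N_2$ and deletes the lines which lie on no path. The events are independent and unweighted, and $\Omega$ never has to be evaluated.

In the continuum version this samples the regulated law exactly. Its total variation distance from the full law is at most the mean number of paths lost. This is twice the part of the one-Pomeron term which the regulators remove.

In the cell version no regulator is needed. Put $Y_0=\ln(s/\mu^2)$. Constituents with $x<e^{-Y_0}$ lie on no path, so (4) can be stopped once the remaining fraction falls below this value. Since $-\ln(1-u_k)$ is exponential with rate $\theta$, this takes $1+\theta Y_0$ steps on average.

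At most $n=1+Y_0/\xi$ layers matter, and a source can reach at most $m(2n+1)^2$ atoms in each. One downward sweep draws the reachable part of the network, and one upward sweep extracts the core. At fixed parameters, an exact event therefore costs $O\big((A+B)\ln^4s\big)$ operations on average.

In summary, the AGK cuts of any enhanced diagram add up, at fixed core, to expression (1). Since the NEXUS vertex is a Poisson-Dirichlet density, the complete series with energy sharing is the law of the core of a random network. This removes the sign problem at all energies and for all nuclei, gives exact factorization, and makes Markov chains unnecessary.

The results concern the families of multi-Pomeron vertices defined above, and not a theory with triple vertices alone. Sharing at every vertex is established for the cell version. Positivity of the individual gap patterns is established for the continuum version, and the sampler does not resolve these patterns. No comparison with data has been made.
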